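\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ti}{\tilde}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\title[Toeplitz kernels without multiplier theorems]{Beurling--Malliavin theory for Toeplitz kernels without multiplier theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Makarov and Poltoratski on the kernels of the Toeplitz operators $T_{U\bar S^a}$, where the argument of $S$ grows like a power. A non-zero element of the kernel is obtained from the Hahn--Banach theorem and one elementary energy inequality for test functions. No multiplier theorem is used. The proof also shows that the critical value of $a$ is the same in all Hardy spaces, whether or not $U$ is inner.
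\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Exponentials and Toeplitz kernels}
On how long an interval can a given system $\{e^{i\lambda_nx}\}$ be complete? Beurling and Malliavin \cite{BM1,BM2} answered this question in terms of a density of $\{\lambda_n\}$. An equivalent problem is to find the value of $a$ at which the Toeplitz operator with symbol $Je^{-iax}$ acquires a kernel, for an inner function $J$ built from the frequencies; see \cite{MIF}. In \cite{MP}, Makarov and Poltoratski solved this problem with $e^{ix}$ replaced by a function whose argument has power growth. Their theorem is the subject of this paper.

Let $\NN^+$ be the Smirnov class in the upper halfplane $\C_+$; we identify its elements with their boundary values. For a unimodular function $U$ on $\R$ and $0<p\le\infty$ put
$$N^+[U]=\{F\in\NN^+\cap L^1_{\rm loc}(\R):\ \bar U\bar F\in\NN^+\},\qquad N^p[U]=N^+[U]\cap L^p(\R).$$
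Thus $N^2[U]$ is the kernel of the Toeplitz operator $T_U$ in $H^2$.

\subsection{Almost decreasing functions}
Let $\gamma\in C^1(\R)$ be real, with $\gamma(\mp\infty)=\pm\infty$. Its \emph{BM intervals} are the components of the open set
$\{x:\ \gamma(x)<\max_{[x,\infty)}\gamma\}$.
They are bounded, and as in the rising sun lemma,
\begin{equation}\label{sun}
\begin{gathered}
\gamma(a)=\gamma(b)\ \text{ for each BM interval }(a,b),\\
\gamma'\le0\ \text{ outside the BM intervals}.
\end{gathered}
\end{equation}
We write $|l|$ for the length of an interval $l$ and $d=d(l)$ for its distance from $0$.

Fix $\kappa\ge0$. A function $\gamma$ is \emph{$(\kappa)$-almost decreasing} if
$$\gamma(\mp\infty)=\pm\infty\qquad\text{and}\qquad\sum d^{\kappa-2}|l|^2<\infty,$$
where $l$ runs over the BM intervals with $d\ge1$.

\subsection{The theorems}
Let $U=e^{i\gamma}$ and $S=e^{i\sigma}$, where $\gamma,\sigma\in C^1(\R)$ are real and, for some $c,C>0$,
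\begin{equation}\label{hyp}
\gamma'(x)\ge-C|x|^\kappa,\qquad\sigma'(x)\ge c|x|^\kappa\qquad(|x|\text{ large}).
\end{equation}
As usual, $S^a=e^{ia\sigma}$.

\begin{thmA}
Assume \eqref{hyp}, and let $\epsilon>0$.

{\rm(i)} If $\gamma$ is not $(\kappa)$-almost decreasing, then $N^+[US^\epsilon]=0$.

{\rm(ii)} If $\gamma$ is $(\kappa)$-almost decreasing, then $N^p[U\bar S^\epsilon]\ne0$ for every $p<1$. If in addition $\sigma'$ has at most polynomial growth, this holds for every $p\le\infty$.
\end{thmA}

\begin{thmB}
Assume \eqref{hyp} and $\sigma'(x)\asymp|x|^\kappa$ at infinity. Let
$$c_*=\inf\{a:\ \gamma-a\sigma\text{ is $(\kappa)$-almost decreasing}\}.$$
Then, for every $0<p\le\infty$,
$$N^p[U\bar S^a]=0\quad(a<c_*),\qquad N^p[U\bar S^a]\ne0\quad(a>c_*).$$
\end{thmB}

These statements contain Theorems A and B of \cite{MP}. There, part (ii) and the formula for the critical value are proved for $p<1/3$, and the formula is extended to all $p$ when $U$ is a meromorphic inner function.

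\subsection{Earlier work}
The proof of (ii) in \cite{MP}, the only one I know of for $\kappa>0$, follows the classical plan. A ``little multiplier theorem'', proved by a stopping time construction and an atomic decomposition, gives an element of the Smirnov kernel. A weighted multiplier theorem moves this element into a Hardy space. That theorem rests on an extremal problem in the Dirichlet space and on five lemmas about Hilbert transforms and power weights. Inner functions with prescribed derivative and a Carleson type embedding theorem complete the argument. For $\kappa=0$ the standard accounts \cite{HJ,K,MIF} also pass through a multiplier theorem, for which see \cite{MNH} and the survey \cite{BH}. None of these steps is needed below. Bergman \cite{Be} treats more general phases, under a uniform density condition in place of the sharp one.

Our tools have the following precedents. Dual formulations of the Beurling--Malliavin problems are due to Malliavin \cite{M}, Koosis \cite{K79,K83} and Khabibullin \cite{Kh1,Kh2}; the last paper uses test functions with a sign condition on the derivative of the Hilbert transform. Energy estimates go back to \cite{BM1}. The nearest relatives of Lemma 2.2 are Koosis' quadratic estimate for harmonic measure in slit domains \cite{K79} and the proposition in \cite[Section 5.3]{MP}. Its proof is the usual computation behind non-local Caccioppoli inequalities, cf.\ \cite{DKP}. Lemma 3.3 is a form of Beurling's lemma, see \cite{K94}. According to \cite{MP}, Kargaev gave a PDE proof of that lemma; I have not seen it, and it may be close to ours. Rounding an increasing argument, as in Section 4.3, is a device of \cite{HM,MNH}.

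The simplification comes from applying duality to $\gamma'$ itself. The series $\sum d^{\kappa-2}|l|^2$ then appears as one factor in the Cauchy--Schwarz inequality, and the energy of a smooth test function is the other. Since the test functions may change sign, we obtain a two-sided estimate, which takes care of all $p$ at once.

\subsection{Notation and standard facts}
We write $f\lesssim g$ for $f\le Cg$, and
$$\jp x=(1+x^2)^{1/2},\qquad\omega(x)=\jp x^\kappa,\qquad L^p_\Pi=L^p(\jp x^{-2}dx).$$
By \eqref{hyp}, there is $A>0$ such that $\gamma'\ge-A\omega$ on all of $\R$. For $h\in L^1_\Pi$, let $Ph$ be the Poisson integral and
$$\ti h(x)=\frac1\pi\,{\rm p.v.}\!\int\Big[\frac1{x-t}+\frac t{1+t^2}\Big]h(t)\,dt$$
the Hilbert transform. We need only textbook facts about Hardy spaces \cite{Ga}. If $0\ne F\in\NN^+$, then $\log|F|\in L^1_\Pi$ and $\log|F|\le P[\log|F|]$ in $\C_+$. An analytic function in $\C_+$ with non-negative real part is in $\NN^+$, and in $L^p_\Pi$ for $p<1$.

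A \emph{test function} is a real $\phi\in C_c^\infty(\R)$. For such $\phi$ put
$$\Lambda\phi(x)=(\ti\phi)'(x)=-\partial_yP\phi(x+i0)=\frac1\pi\,{\rm p.v.}\!\int\frac{\phi(x)-\phi(t)}{(x-t)^2}\,dt.$$
This function is smooth, and
\begin{equation}\label{inf}
\jp x^2\Lambda\phi(x)\to-\frac1\pi\int\phi\qquad(|x|\to\infty).
\end{equation}
If $h\in L^1_\Pi$ is locally bounded, then $\ti h\in L^2_{\rm loc}$ and
\begin{equation}\label{parts}
\int h\,\Lambda\phi=-\int\ti h\,\phi'.
\end{equation}
Finally, if $q$ is a real Lipschitz function with compact support, then $\ti q$ is bounded, so
\begin{equation}\label{Q}
e^{iq}=Q/\bar Q,\qquad\text{where}\quad Q=e^{i(q+i\ti q)/2},\quad Q^{\pm1}\in H^\infty.
\end{equation}

\subsection{Plan of the proof}
Lemmas and propositions are referred to by the number of their subsection.

(1) A test function with $\Lambda\phi\le\jp x^{-2}$ cannot oscillate much; Section 2.

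(2) If $N^+[US^\epsilon]\ne0$, then a certain potential is large above every BM interval, and an area estimate gives (i); Section 3.

(3) By (1) and duality, an almost decreasing $\gamma$ can be corrected by the Hilbert transform of a \emph{non-negative} function; Sections 4.1--4.2. What remains is a symbol with monotone argument, for which we write down an element of the kernel; Sections 4.3--4.4.

\section{Test functions with a one-sided bound}

\subsection{A mean value formula}
For $f\in L^1_\Pi$, the average of $Pf$ over the half-disc $\{z\in\C_+:|z-x|<r\}$ is a convolution $(m_r*f)(x)$. The kernel $m_r$ is even, and
\begin{equation}\label{m}
\int m_r=1,\qquad0\le m_r(t)\lesssim\frac r{r^2+t^2}.
\end{equation}
Indeed, the Poisson kernel is at most $1/|z-t|$, which gives the bound for $|t|\le2r$, and at most $r/|z-t|^2$, which gives it for $|t|>2r$. Define also
$$k_r(t)=\frac1\pi\int_0^1\log^+\frac{rs}{|t|}\;2s\,ds.$$
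This function is even, non-negative, supported in $[-r,r]$, and its integral is a constant multiple of $r$.

\begin{lem}
For every test function $\phi$ and every $r>0$,
\begin{equation}\label{mean}
\phi=m_r*\phi+k_r*\Lambda\phi.
\end{equation}
\end{lem}

\begin{proof}
The Laplacian of $V(x+iy)=P\phi(x+i|y|)$ is the measure $-2\Lambda\phi\,dx$ on $\R$. By Jensen's formula, the mean of $V$ on the circle $|z-x|=rs$ equals
$$\phi(x)-\frac1\pi\int\log^+\frac{rs}{|x-t|}\,\Lambda\phi(t)\,dt.$$
Integrate over $0<s<1$ against $2s\,ds$.
\end{proof}

\subsection{The energy inequality}
In the rest of this section constants depend only on $\kappa$, and $\phi$ is a test function with
\begin{equation}\label{one}
\Lambda\phi(x)\le\jp x^{-2}\qquad(x\in\R).
\end{equation}
Put $u=\phi^+$, $\rho(x)=\jp x^{1+\kappa/2}$, and
$$M=\int u\,\omega,\qquad\EE(s)=\int\rho(t)^2\,\frac{[(u(t)-u(s))^+]^2}{(t-s)^2}\,dt.$$

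\begin{lem}
$\displaystyle\int\EE(s)\,ds\lesssim(1+M)^2$.
\end{lem}

\begin{proof}
Multiply \eqref{one} by the compactly supported Lipschitz function $\rho^2u$, integrate, and symmetrize:
\begin{equation}\label{sym}
\iint_{\phi(t)>\phi(s)}\frac{(\phi(t)-\phi(s))\,\big(\rho(t)^2u(t)-\rho(s)^2u(s)\big)}{(t-s)^2}\,dt\,ds\le\pi M.
\end{equation}
Write $a=\rho(t)$, $b=\rho(s)$, $X=u(t)$, $Y=u(s)$ and $D=X-Y\ge0$. The numerator is at least $D(a^2X-b^2Y)$: there is equality if $Y>0$, and if $Y=0$ we use $\phi(t)-\phi(s)\ge D$. Next,
\begin{align*}
D(a^2X-b^2Y)&=\tfrac12a^2D^2+\tfrac12\big(aD+2(a-b)Y\big)^2-(a-b)^2Y(X+Y)\\
&\ge\tfrac12a^2D^2-2(a-b)^2XY.
\end{align*}
Since $|\rho'|^2\lesssim\omega$, and $\omega\ge1$ is non-decreasing in $|x|$, we have
$$(a-b)^2\lesssim(t-s)^2\omega(t)\omega(s).$$
Hence \eqref{sym} gives $\frac12\int\EE\le\pi M+CM^2$.
\end{proof}

\subsection{Oscillation on an interval}

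\begin{lem}
If $l$ is an interval with $d\ge1$ and $|l|\le d/4$, then
$$\int_l\big(\sup_lu-u\big)\,\omega\ \lesssim\ (1+M)\,d^{\kappa-2}|l|^2+\big(d^{\kappa-2}|l|^2\big)^{1/2}\Big(\int_l\EE\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Let $x,s\in l$ and $r=|l|$. By \eqref{one}, $(k_r*\Lambda\phi)(x)\lesssim r/d^2$. So \eqref{mean} and \eqref{m} give
$$\phi(x)-u(s)\lesssim\frac r{d^2}+\int(u(t)-u(s))^+\frac{r\,dt}{r^2+(t-s)^2}.$$
The right side is positive, so we may replace $\phi(x)$ by $u(x)$. The integral over $|t|\le d/2$ is $\lesssim Mr/d^2$. For $|t|>d/2$ we have $\rho(t)\gtrsim d^{1+\kappa/2}$, and by Cauchy--Schwarz this part of the integral is
$$\lesssim d^{-1-\kappa/2}\,\EE(s)^{1/2}\Big(\int\frac{r^2t^2\,dt}{(r^2+t^2)^2}\Big)^{1/2}.$$
The last integral equals $\pi r/2$. Thus
$$\sup_lu-u(s)\lesssim(1+M)\,r\,d^{-2}+d^{-1-\kappa/2}\,(r\,\EE(s))^{1/2}.$$
Multiply by $\omega(s)\asymp d^\kappa$, integrate over $l$, and use $\int_l\EE^{1/2}\le(r\int_l\EE)^{1/2}$.
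\end{proof}

\section{Triviality of the kernels}

We prove Theorem A(i). Suppose that $0\ne F\in N^+[e^{i\psi}]$, where $\psi=\gamma+\epsilon\sigma$. We must show that $\gamma$ is $(\kappa)$-almost decreasing.

\subsection{A differential inequality}
The next lemma is a weak form of the basic criterion of \cite[Section 2]{MIF}.

\begin{lem}
For every test function $\phi\ge0$,
\begin{equation}\label{weak}
\int\phi\,\psi'\le-2\int\log|F|\,\Lambda\phi.
\end{equation}
\end{lem}

\begin{proof}
Let $I$ be a bounded open interval containing the support of $\phi$. Choose $q\in C^1_c(\R)$ equal to $\psi$ on $I$, take $Q$ from \eqref{Q}, and put $G=e^{-i\psi}\bar F$. The functions $QF,QG\in\NN^+$ have the same modulus on $\R$, and on $I$ they are integrable and complex conjugate. If $H$ is either of them, then near any compact subset of $I$,
$$|H|\lesssim\exp P[1_I\log^+|H|]\le1+P[1_I|H|],$$
so $H(\cdot+iy)\to H$ in $L^1_{\rm loc}(I)$. By Morera's theorem, $QF$ continues across $I$ to an analytic function $\Phi$ which equals $\overline{(QG)(\bar z)}$ in the lower halfplane.

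Let $w=\log|QF|=\log|F|-\ti q/2$ on $\R$. The function $\log|\Phi(x+iy)|$ is subharmonic and at most $Pw(x+i|y|)$. Hence $w\le m_r*w$ a.e.\ on the support of $\phi$ when $r$ is small. By \eqref{mean},
$$\int w\,(k_r*\Lambda\phi)=\int\phi\,(w-m_r*w)\le0.$$
Divide by $\int k_r$ and let $r\to0$. By \eqref{inf} and dominated convergence, $\int w\,\Lambda\phi\le0$. This is \eqref{weak}, because \eqref{parts} gives $\int\ti q\,\Lambda\phi=\int q\phi'=-\int\phi\psi'$.
\end{proof}

\subsection{Behavior at infinity}
Put $v=2\big|\log|F|\big|\in L^1_\Pi$. From now on we use only \eqref{hyp} and the inequality $\int\phi\psi'\le\int v|\Lambda\phi|$ for $\phi\ge0$. Both are preserved when $\gamma,\sigma,v$ are replaced by $-\gamma(-x),-\sigma(-x),v(-x)$, so it suffices to work near $+\infty$. Define
$$K(x,y)=\int\frac{v(t)\,dt}{(x-t)^2+y^2},$$
and note that $K(0,R)\to0$ as $R\to\infty$.

\begin{lem}
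There are $c_1,C_1>0$ such that for large $a$ and $l=[a,b]$ with $a<b\le4a$,
\begin{equation}\label{int}
\frac{\gamma(b)-\gamma(a)}{|l|}+c_1a^\kappa\le C_1K(x,|l|)\qquad(x\in l).
\end{equation}
\end{lem}

\begin{proof}
On $[a/2,5a]$ we have $\epsilon\sigma'\ge2c_1a^\kappa$ and $\gamma'\ge-C_2a^\kappa$, with positive constants independent of $a$. Fix $0<\theta\le1/6$ with $2\theta C_2\le c_1$. Fix a test function $0\le\phi_0\le1$ equal to $1$ on $[0,1]$ and supported in $[-\theta,1+\theta]$. Then $\phi(t)=\phi_0((t-a)/|l|)$ satisfies
$$\int\phi\,\psi'\ge\gamma(b)-\gamma(a)+c_1a^\kappa|l|.$$
By \eqref{inf} and scaling, $|\Lambda\phi(t)|\lesssim|l|/((x-t)^2+|l|^2)$ for $x\in l$.
\end{proof}

If $2a\le b\le4a$, then $K(a,|l|)\lesssim K(0,a)\to0$, so \eqref{int} gives $\gamma(b)\le\gamma(a)-1$ for large $a$. Iterating, we get $\gamma(b)\le\gamma(a)-n$ whenever $b\ge2^na$, $n\ge1$. Therefore $\gamma(+\infty)=-\infty$, and by symmetry $\gamma(-\infty)=+\infty$. We also see that $\gamma(a)=\gamma(b)$ implies $b<2a$ for large $a$.

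\subsection{Convergence of the series}
We use the following lemma, proved in Section 3.4.

\begin{lem}
Let $\mu$ be a finite positive measure with compact support in $\R$, and let $K_\mu(x,y)=\int((x-t)^2+y^2)^{-1}d\mu(t)$. If $\{l\}$ are disjoint intervals such that $K_\mu(x,|l|)\ge1$ for all $x\in l$, then $\sum|l|^2\le2\pi\|\mu\|$.
\end{lem}

Consider any family of disjoint intervals $l=(a,b)$ with $\gamma(a)=\gamma(b)$. If $R$ is large and $R\le a<2R$, then $l\subset[R,4R]$. By \eqref{int}, $K(x,|l|)\ge2c_2R^\kappa$ on $l$, where $c_2=c_1/(2C_1)$. The points $t\notin[R/2,8R]$ contribute $O(K(0,R))=o(1)$ to $K(x,|l|)$. So the lemma applies to $d\mu=(c_2R^\kappa)^{-1}1_{[R/2,8R]}\,v\,dt$, and
$$\sum_{R\le a<2R}a^{\kappa-2}|l|^2\lesssim R^{-2}\int_{R/2}^{8R}v(t)\,dt.$$
The sum of the right sides over $R=2^j$ is finite, since $v\in L^1_\Pi$. By \eqref{sun} and symmetry, this covers all BM intervals far from the origin. The others lie in a bounded set. Theorem A(i) follows.

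\subsection{Proof of the lemma}
Write $K=K_\mu$ and $z=x+iy$. The function $yK$ is harmonic in $\C_+$, so $\operatorname{div}(y^2\nabla K)=y\Delta(yK)=0$. The locally Lipschitz vector field $Z=y^2(1-K)^+\nabla K$ therefore satisfies
$$\operatorname{div}Z=-y^2|\nabla K|^2\,1_{\{K<1\}}\qquad\text{a.e.}$$
From $|\nabla K|\le2\int|z-t|^{-3}d\mu(t)\le2K/y$ we get $|Z|\le y$ everywhere, and $|Z|\le(2+o(1))\|\mu\|/|z|$ as $z\to\infty$. So there is no flux through $\R$, and the divergence theorem on large half-discs gives
\begin{equation}\label{flux}
\iint_{\{K<1\}}y^2|\nabla K|^2\,dx\,dy\le2\pi\|\mu\|.
\end{equation}
For $x\in l$, the function $K(x,\cdot)$ strictly decreases to $0$ and takes the value $1$ at some $y_0\ge|l|$. Hence
$$1=\Big(\int_{y_0}^\infty|\partial_yK|\,dy\Big)^2\le\frac1{|l|}\int_{y_0}^\infty y^2|\partial_yK|^2\,dy.$$
Multiply by $|l|$, integrate over $x\in l$, sum over $l$, and apply \eqref{flux}. \qed

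\section{Non-triviality of the kernels}

The main step towards Theorem A(ii) is the following statement.

\subsection{Correction by a Hilbert transform}

\begin{prop}
Let $\gamma$ be $(\kappa)$-almost decreasing, $\gamma'\ge-A\omega$, and let $\eta>0$. There are a constant $C$ and a locally bounded function $h\ge0$ in $L^1_\Pi$ such that $\ti h$ is locally Lipschitz and
$$-\eta\,\omega\le(\ti h)'-\gamma'\le C\omega\qquad\text{a.e.\ outside a compact set}.$$
\end{prop}

We first prove the dual inequality. Let $g=\gamma'$ on the BM intervals with $d\ge R$, and $g=0$ elsewhere. By \eqref{sun},
\begin{equation}\label{g}
0\le g-\gamma'\le A\omega\qquad\text{outside a compact set}.
\end{equation}

\begin{lem}
If $R$ is large enough, then for all test functions $\phi$,
\begin{equation}\label{dual}
\int\phi\,(g-\eta\omega)\le\eta\,\sup_x\big(\jp x^2\Lambda\phi(x)\big)^++(A+\eta)\int\phi^-\omega.
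\end{equation}
\end{lem}

\begin{proof}
The tail $T=\sum_{d\ge R}d^{\kappa-2}|l|^2$ tends to $0$ as $R\to\infty$. In particular, for large $R$ all its intervals satisfy $|l|\le d/4$.

Suppose first that $\phi$ satisfies \eqref{one}, and let $u=\phi^+$, $M=\int u\omega$. On a BM interval we have $\int_l\gamma'=0$, so
$$\int_lu\,\gamma'=\int_l\big(\sup_lu-u\big)(-\gamma')\le A\int_l\big(\sup_lu-u\big)\,\omega.$$
Sum over $l$, using Lemma 2.3, the Cauchy--Schwarz inequality and Lemma 2.2:
$$\int u\,g\le C_\kappa A\,(T+T^{1/2})\,(1+M).$$
Fix $R$ so that $C_\kappa A(T+T^{1/2})\le\eta$. Then $\int\phi^+(g-\eta\omega)\le\eta$.

By homogeneity, $\int\phi^+(g-\eta\omega)\le\eta\sup(\jp x^2\Lambda\phi)^+$ for every test function. It remains to note that $g-\eta\omega\ge-(A+\eta)\omega$.
\end{proof}

\subsection{Proof of the proposition}
Let $\hat\R=\R\cup\{\infty\}$. By \eqref{inf}, the pairs $(\jp x^2\Lambda\phi,\phi)$ form a subspace of the real space $C(\hat\R)\times L^1(\omega\,dx)$. The left side of \eqref{dual} is a linear functional on this subspace, dominated by the sublinear functional
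$$(f_1,f_2)\mapsto\eta\max f_1^++(A+\eta)\int f_2^-\omega.$$
By the Hahn--Banach theorem, it extends to the whole space with the same bound. The extension is continuous, so it has the form $\int f_1\,d\nu-\int f_2\,\beta\,dx$, with $\nu$ a finite measure on $\hat\R$. The bound forces
$$\nu\ge0,\qquad0\le\beta\le(A+\eta)\omega.$$
Let $\lambda$ be the measure $\jp x^2d\nu$ on $\R$. In view of \eqref{inf}, for all test functions we have
\begin{equation}\label{eq}
\int\Lambda\phi\,d\lambda=\int\phi f,\qquad f:=g-\eta\omega+\beta+\frac{\nu\{\infty\}}\pi.
\end{equation}

Apply this to $k_1*\phi$ in place of $\phi$. By \eqref{mean}, $\Lambda(k_1*\phi)=\phi-m_1*\phi$, so $\lambda=m_1*\lambda+k_1*f$. Both terms on the right are locally bounded functions. Thus $d\lambda=h\,dx$, where $h\ge0$ is locally bounded and belongs to $L^1_\Pi$. By \eqref{parts}, equation \eqref{eq} says that $(\ti h)'=f$ in the sense of distributions. The proposition now follows from \eqref{g} and $\omega\ge1$. \qed

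\subsection{Symbols with monotone argument}

\begin{lem}
Let $\alpha$ be a locally Lipschitz increasing bijection of $\R$. Then $N^p[e^{-i\alpha}]\ne0$ for all $p<1$. If $\alpha'$ has at most polynomial growth, this holds for all $p\le\infty$.
\end{lem}

\begin{proof}
Let $n(x)$ be the integer nearest to $\alpha(x)/2\pi$, and put
$$\delta=\frac\alpha2-\pi n,\qquad H=e^{i(\delta+i\ti\delta)}.$$
Then $e^{-i\alpha}H=\bar H$ on $\R$. Since $|\delta|\le\pi/2$, we have $\Re H\ge0$ in $\C_+$. So $H\in\NN^+$, and $H\in L^p_\Pi$ for $p<1$.

Let $L(x)$ be the Lipschitz constant of $\alpha$ on $[x-1,x+1]$. Since $n$ is non-decreasing, $\delta(x+s)-\delta(x-s)\le\min(\pi,L(x)s)$ for $0<s<1$. Hence
\begin{align*}
\log|H(x)|=-\ti\delta(x)&=\frac1\pi\int_0^1\frac{\delta(x+s)-\delta(x-s)}s\,ds+O(\log(2+|x|))\\
&\le\log(1+L(x))+C\log(2+|x|).
\end{align*}
So $H$ is locally bounded on $\R$, and it has polynomial growth if $\alpha'$ does.

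The function $n$ has infinitely many jumps. Near a jump point $x_j$, the function $\delta+\pi1_{(x_j,\infty)}$ is Lipschitz. Therefore $\ti\delta(x)=-\log|x-x_j|+O(1)$, that is, $|H(x)|\asymp|x-x_j|$. Take $N$ distinct jump points and set
$$H_N(z)=\frac{H(z)}{(z-x_1)\cdots(z-x_N)}.$$
This function is in $\NN^+$, is locally bounded on $\R$, and satisfies $e^{-i\alpha}H_N=\bar H_N$. In both cases of the lemma, it belongs to $L^p(\R)$ once $N$ is large.
\end{proof}

\subsection{Proof of Theorem A(ii)}
Choose $\eta>0$ so that $\epsilon\sigma'\ge2\eta\omega$ near infinity, and take $h$ from Proposition 4.1. Almost everywhere outside a compact set,
$$\eta\,\omega\le(\ti h-\gamma+\epsilon\sigma)'\le C\omega+\epsilon\sigma'.$$
Interpolating linearly on a large interval, we can therefore write
$$\ti h-\gamma+\epsilon\sigma=\alpha+q,$$
where $\alpha$ is a locally Lipschitz increasing bijection of $\R$, and $q$ is Lipschitz with compact support. If $\sigma'$ has at most polynomial growth, so does $\alpha'$.

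Take $Q$ from \eqref{Q} and put $W=Q\,e^{-(h+i\ti h)/2}$. Since $h\ge0$, we have $W\in H^\infty$. Moreover,
$$U\bar S^\epsilon=e^{i\ti h}e^{-iq}e^{-i\alpha}=\frac{\bar W}W\,e^{-i\alpha}.$$
Hence $W\cdot N^p[e^{-i\alpha}]\subset N^p[U\bar S^\epsilon]$, and Lemma 4.3 finishes the proof. \qed

\subsection{Proof of Theorem B}
Since $\sigma'\asymp|x|^\kappa$, condition \eqref{hyp} holds with $\gamma-b\sigma$ in place of $\gamma$ for every real $b$. If $a<c_*$, take $b\in(a,c_*)$ and apply Theorem A(i) to $U\bar S^b$ with $\epsilon=b-a$. If $a>c_*$, take $b<a$ such that $\gamma-b\sigma$ is $(\kappa)$-almost decreasing, and apply Theorem A(ii) to $U\bar S^b$ with $\epsilon=a-b$. \qed

\begin{thebibliography}{99}

\bibitem{BH} Yu.~Belov, V.~Havin, \emph{The Beurling--Malliavin multiplier theorem and its analogs for the de Branges spaces}, arXiv:1309.7130.

\bibitem{Be} A.~Bergman, \emph{Inner approximations of doubling weights with applications to Beurling--Malliavin theory in Toeplitz kernels}, arXiv:2509.21229.

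\bibitem{BM1} A.~Beurling, P.~Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. 107 (1962), 291--309.

\bibitem{BM2} A.~Beurling, P.~Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. 118 (1967), 79--93.

\bibitem{DKP} A.~Di Castro, T.~Kuusi, G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1279--1299.

\bibitem{Ga} J.~Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{HJ} V.~Havin, B.~J\"oricke, \emph{The uncertainty principle in harmonic analysis}, Springer, 1994.

\bibitem{HM} V.~Havin, J.~Mashreghi, \emph{Admissible majorants for model subspaces of $H^2$, I, II}, Canad. J. Math. 55 (2003), 1231--1263, 1264--1301.

\bibitem{Kh1} B.~Khabibullin, \emph{Nonconstructive proofs of the Beurling--Malliavin theorem on the radius of completeness, and nonuniqueness theorems for entire functions}, Russian Acad. Sci. Izv. Math. 45 (1995), 125--149.

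\bibitem{Kh2} B.~Khabibullin, \emph{Distribution of zero subsequences for Bernstein space and criteria of completeness for exponential system on a segment}, arXiv:1104.2683.

\bibitem{K79} P.~Koosis, \emph{Harmonic estimation in certain slit regions and a theorem of Beurling and Malliavin}, Acta Math. 142 (1979), 275--304.

\bibitem{K83} P.~Koosis, \emph{La plus petite majorante surharmonique et son rapport avec l'existence des fonctions enti\`eres de type exponentiel jouant le r\^ole de multiplicateurs}, Ann. Inst. Fourier 33 (1983), 67--107.

\bibitem{K} P.~Koosis, \emph{The logarithmic integral, I, II}, Cambridge University Press, 1988, 1992.

\bibitem{K94} P.~Koosis, \emph{Construction of a certain superharmonic majorant}, Ann. Inst. Fourier 44 (1994), 729--766.

\bibitem{MIF} N.~Makarov, A.~Poltoratski, \emph{Meromorphic inner functions, Toeplitz kernels and the uncertainty principle}, in: Perspectives in analysis, Springer, 2005, 185--252.

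\bibitem{MP} N.~Makarov, A.~Poltoratski, \emph{Beurling--Malliavin theory for Toeplitz kernels}, Invent. Math. 180 (2010), 443--480; arXiv:math/0702497. Our references are to the arXiv version.

\bibitem{M} P.~Malliavin, \emph{On the multiplier theorem for Fourier transforms of measures with compact support}, Ark. Mat. 17 (1979), 69--81.

\bibitem{MNH} J.~Mashreghi, F.~Nazarov, V.~Havin, \emph{Beurling--Malliavin multiplier theorem: the seventh proof}, St. Petersburg Math. J. 17 (2006), 699--744.

\end{thebibliography}

\end{document}
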